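\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{I}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{result}{Result}[section]

\title{Large Deviations for Unbounded Additive Functionals\\ of Diffusion Processes by Translation of the Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bazhba, Blanchet, Laeven and Zwart on the upper tail of the time average of $|X|^p$, where $X$ is a Langevin diffusion with drift $-\sgn(x)|x|^\kappa$ and $p>2\kappa$.
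We fix a typical path of the driving Brownian motion and determine the least energy of a translation that turns it into a path with an atypically large average.
Because the drift is monotone, this takes only a few scalar differential inequalities.
Regeneration cycles, Freidlin--Wentzell theory, regularization of the drift and limit theorems for heavy-tailed sums are not needed.
The same proof covers super-linear drifts.
\end{abstract}

\noindent\textbf{MSC:} Primary 60F10; secondary 60J60.\\
\textbf{Keywords:} Large deviations, diffusion processes, heavy tails, Cameron--Martin translations.

\section{Introduction}

In the classical theory of Donsker and Varadhan \cite{DV}, the time average of a function of an ergodic Markov process deviates from its limit with a probability that is exponentially small in the time horizon $t$.
This remains true for unbounded functions of moderate growth \cite{BD,WY}, but it fails for functions that grow quickly relative to the drift.

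Bazhba, Blanchet, Laeven and Zwart \cite{BBLZ} determined what happens instead for the diffusion $X$ with drift $-\sgn(x)|x|^\kappa$, $\kappa\in(0,1]$, and the area $\int_0^t|X(s)|^p\dd s$, $p>2\kappa$.
Upper deviations occur at the sub-linear speed $t^\gamma$, with $\gamma=(1+\kappa)/(p+1-\kappa)$, and the rate is the value of a variational problem.
The aim of this paper is a simpler proof of their theorem.

The idea is as follows.
For most paths of the driving noise, the diffusion stays below $\log t$ in absolute value and its area is close to $mt$, where $m$ is the stationary mean.
Fix such a path and add a force $u$ to the equation.
Roughly speaking, a force with energy of order $t^\gamma$ can displace the solution noticeably only for a time $t^{\gamma+o(1)}$, which is much smaller than $t$.
During the remaining time the area $mt$ accumulates as before.
The displacement contributes a further area of order $t$ only where it is far larger than $\log t$, and there it follows the equation without noise.
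Hence the least energy needed for a total area $bt$ is asymptotically the energy that the noiseless equation needs for an area $(b-m)t$.
Girsanov's theorem converts this energy into a probability.

The proof in \cite{BBLZ} cuts the path into regeneration cycles, finds the tail of the area of one cycle by Freidlin--Wentzell theory, and applies a theorem on sums of semi-exponential variables \cite{GRR}.
It faces two difficulties: the drift is not Lipschitz, and the area of a cycle is not a continuous function of the path.
These lead to auxiliary diffusions, a boundary layer, hitting time estimates, large deviations results at linear speed, and continuity properties of several variational problems.
Neither difficulty arises here, since monotonicity replaces the Lipschitz property and the horizon is deterministic.
Besides basic stochastic calculus, the only probabilistic fact that we quote is the law of large numbers.
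The argument also does not distinguish between $\kappa\le1$ and $\kappa>1$.
It therefore proves the extension to super-linear drifts that is predicted, and left open, in \cite[Section~2.3]{BBLZ}.

Two lines of earlier work are relevant.
The first concerns the problem itself.
Sub-linear speeds were found by physical arguments for the Ornstein--Uhlenbeck process \cite{NT,Smith} and for other Gaussian processes \cite{Meerson}.
After \cite{BBLZ}, Ferr\'e \cite{Ferre} proposed a shorter treatment of the Ornstein--Uhlenbeck case $\kappa=1$, with the centered observable $\sgn(x)|x|^p$.
It still uses cycles, Freidlin--Wentzell asymptotics and the truncation method of \cite{GRR}.
The second line concerns the method.
Deriving heavy-tailed asymptotics from translations of a typical set is the approach of Borell \cite{Borell78} and Ledoux \cite{Ledoux} to Wiener chaos.
Augeri \cite{Augeri} developed it into a general principle, with applications to random matrices and last-passage percolation.
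We take this strategy from those papers, and the space and time scales from \cite{BBLZ}.
Our contribution is the pathwise estimate, Lemma~\ref{key}, that makes the strategy work for a nonlinear diffusion over a long horizon.

Section~\ref{sec-main} states the theorem and deduces it from Lemmas~\ref{key} and~\ref{typical}.
Section~\ref{sec-V} records the scaling of the variational problem, and Sections~\ref{sec-key} and~\ref{sec-typical} prove the two lemmas.
The appendix contains two known Gaussian inequalities, with proofs, and the statement of the law of large numbers.

\section{Model Description and Main Result}\label{sec-main}

\subsection{Model}

Fix $\sigma>0$, $\kappa>0$ and $p>2\kappa$.
Let $B$ be a standard Brownian motion, put $W\triangleq2^{-1/2}\sigma B$, and let $X$ solve
\begin{equation}\label{sde}
\mathrm{d}X(s)=\D(X(s))\dd s+\mathrm{d}W(s),\qquad X(0)=0,\qquad \D(x)\triangleq-\sgn(x)|x|^\kappa .
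\end{equation}
The drift is continuous, odd, strictly decreasing and homogeneous of degree $\kappa$.
Existence and uniqueness for \eqref{sde} are checked in Section~\ref{sec-method}.
The stationary law $\pi$ has density proportional to $\exp\{-4|x|^{1+\kappa}/((1+\kappa)\sigma^2)\}$.
With $X(\infty)$ distributed according to $\pi$, we write
\[
\mathcal{A}(t)\triangleq\frac1t\int_0^t|X(s)|^p\dd s,\qquad
m\triangleq\E(|X(\infty)|^p),\qquad
\gamma\triangleq\frac{1+\kappa}{p+1-\kappa}\in(0,1).
\]

\subsection{Main Result}

Call $\xi:[0,\infty)\to\R$ \emph{admissible} if it is locally absolutely continuous and $\xi(0)=0$.
For admissible $\xi$ and $a>0$, define
\[
I(\xi)\triangleq\frac1{\sigma^2}\int_0^\infty|\dot\xi-\D(\xi)|^2\dd s,\qquad
\V(a)\triangleq\inf\Big\{I(\xi):\ \xi\text{ admissible},\ \int_0^\infty|\xi|^p\dd s\ge a\Big\}.
\]
We show in Section~\ref{sec-V} that $I(\xi)<\infty$ forces $\dot\xi\in L^2[0,\infty)$.
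Thus $\V(1)$ is the constant denoted by $\V(0,\infty,\D,1)$ in \cite{BBLZ}.

\begin{theorem}\label{main}
Let $\kappa>0$, $p>2\kappa$ and $b>m$. Then $0<\V(1)<\infty$ and
\[
\lim_{t\to\infty}\frac1{t^\gamma}\log\P(\mathcal{A}(t)\ge b)=-(b-m)^\gamma\,\V(1).
\]
\end{theorem}

For $\kappa\in(0,1]$ this is Theorem~2.1 of \cite{BBLZ}.

\subsection{Methodology}\label{sec-method}

We treat $X$ as a deterministic function of $W$.
All comparisons of paths come from the chain rule for the positive part: if $\varphi$ is absolutely continuous and $\varphi(0)\le0$, then
\begin{equation}\label{plus}
\varphi(s)^+=\int_0^s\dot\varphi(s')\,\ind(\varphi(s')>0)\dd s'.
\end{equation}
In particular, $\varphi\le0$ everywhere if $\dot\varphi\le0$ almost everywhere on $\{\varphi>0\}$.

Let $\mathbb{C}_0[0,t]$ be the space of continuous functions that vanish at $0$, with the supremum norm.
For $w\in\mathbb{C}_0[0,t]$, consider the equation
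\begin{equation}\label{ode}
x(s)=\int_0^s\D(x(s'))\dd s'+w(s),\qquad s\in[0,t].
\end{equation}
Suppose that $x_1,x_2$ solve it with inputs $w_1,w_2$, and take $\varphi=(x_1-w_1)-(x_2-w_2)-\|w_1-w_2\|_\infty$.
Where $\varphi>0$ we have $x_1>x_2$, so $\dot\varphi=\D(x_1)-\D(x_2)<0$.
Hence $\varphi\le0$, and by symmetry $\|x_1-x_2\|_\infty\le2\|w_1-w_2\|_\infty$.
This gives uniqueness.
With $x_2=w_2=0$ it also rules out explosion, so Peano's theorem, applied to the differential equation for $x-w$, gives existence.
Thus \eqref{ode} defines a continuous odd map $\Phi:w\mapsto x$, and $X=\Phi(W)$ on $[0,t]$.

Let $\mu$ be the law of $W$ on $\mathbb{C}_0[0,t]$.
For $u\in L^2[0,t]$, define the translated path and the energy of the translation by
\[
w^u(s)\triangleq w(s)+\int_0^su(s')\dd s',\qquad J(u)\triangleq\frac1{\sigma^2}\int_0^tu^2\dd s .
\]
From now on $t\ge3$ and $K\triangleq\log t>1$.
Given numbers $\epsilon_t\to0$, we compare the two closed sets
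\begin{align*}
G_t&\triangleq\Big\{w:\ \|\Phi(w)\|_\infty\le K,\ \ \Big|\frac1t\int_0^t|\Phi(w)|^p\dd s-m\Big|\le\epsilon_t\Big\},\\
R_t&\triangleq\Big\{w:\ \frac1t\int_0^t|\Phi(w)|^p\dd s\ge b\Big\}.
\end{align*}
The first consists of typical paths, and $G_t=-G_t$.
The second is the rare event: $\mu(R_t)=\P(\mathcal{A}(t)\ge b)$.

\subsection{A Key Lemma and the Proof of the Main Result}

The key lemma is deterministic.
It says that moving from $G_t$ to $R_t$ takes energy $(r_*+o(1))t^\gamma$, where
\[
r_*\triangleq(b-m)^\gamma\,\V(1).
\]

\begin{lemma}\label{key}
Fix $r>0$. The following hold for all sufficiently large $t$.
\begin{itemize}
\item[$i$)] If $r<r_*$, then $w^u\notin R_t$ whenever $w\in G_t$ and $J(u)\le rt^\gamma$.
\item[$ii$)] If $r>r_*$, then there is a $u$ with $J(u)\le rt^\gamma$ such that $w^u\in R_t$ for every $w\in G_t$.
\end{itemize}
\end{lemma}

The second lemma is all that we need to know about the law of $X$.

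\begin{lemma}\label{typical}
The numbers $\epsilon_t\to0$ can be chosen so that $\mu(G_t)\to1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{scaling} below gives $0<\V(1)<\infty$.
Choose $\epsilon_t$ as in Lemma~\ref{typical}, and let $0<r_1<r_*<r_2$.
For large $t$, the two parts of Lemma~\ref{key} are the hypotheses of the two Gaussian inequalities in Result~\ref{gauss}.
Therefore
\[
\mu(G_t)\,e^{-r_2t^\gamma}\le\P(\mathcal{A}(t)\ge b)\le e^{-\mu(G_t)\,r_1t^\gamma}.
\]
Take logarithms, divide by $t^\gamma$, and let $t\to\infty$.
Then let $r_1\uparrow r_*$ and $r_2\downarrow r_*$.
\end{proof}

\section{Variational Properties of $\V(\cdot)$}\label{sec-V}

For admissible $\xi$ and $h>0$, put $\xi_h(s)\triangleq h\,\xi(h^{\kappa-1}s)$.
By the homogeneity of $\D$,
\begin{equation}\label{scale}
I(\xi_h)=h^{1+\kappa}I(\xi),\qquad\int_0^\infty|\xi_h|^p\dd s=h^{p+1-\kappa}\int_0^\infty|\xi|^p\dd s .
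\end{equation}

\begin{lemma}\label{scaling}
We have $0<\V(1)<\infty$ and $\V(a)=a^\gamma\V(1)$ for $a>0$.
Consequently, every admissible $\xi$ satisfies
\begin{equation}\label{area}
\int_0^\infty|\xi|^p\dd s\le\big(I(\xi)/\V(1)\big)^{1/\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
The identity follows from \eqref{scale}, and a tent function shows that $\V(1)<\infty$.
If $I(\xi)<\infty$, expanding the square gives, for every $T>0$,
\[
\sigma^2I(\xi)\ge\int_0^T\big(\dot\xi^2+|\xi|^{2\kappa}\big)\dd s+\frac{2}{1+\kappa}|\xi(T)|^{1+\kappa}.
\]
Hence $\dot\xi\in L^2[0,\infty)$ and $\int_0^\infty|\xi|^p\dd s\le\|\xi\|_\infty^{p-2\kappa}\int_0^\infty|\xi|^{2\kappa}\dd s\le C\,I(\xi)^{1/\gamma}$, with $C$ independent of $\xi$.
So $\V(1)>0$.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{sec-key}

Let $w\in G_t$ and $u\in L^2[0,t]$, and write $x=\Phi(w)$ and $x+z=\Phi(w^u)$.
Then $|x|\le K$.
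The path $w$ cancels when the two equations are subtracted, so the displacement $z$ is absolutely continuous and
\begin{equation}\label{z}
\dot z=\D(x+z)-\D(x)+u,\qquad z(0)=0 .
\end{equation}
Relations between derivatives are understood almost everywhere.
All $o(\cdot)$ terms refer to $t\to\infty$ and are uniform in the $w$ and $u$ under consideration.

\subsection{Upper Bound for the Area}

Let $r<r_*$ and $J(u)\le rt^\gamma$.
Since $\D$ is decreasing, \eqref{z} gives
\begin{equation}\label{absz}
\frac{\mathrm{d}}{\mathrm{d}s}|z|\le|u|-\Delta\quad\text{on }\{z\ne0\},\qquad\text{where }\Delta\triangleq|\D(x+z)-\D(x)|.
\end{equation}
We use this inequality with two different lower bounds on $\Delta$.

\medskip\noindent
\emph{Step 1: the displacement is small most of the time.}
Let $F\triangleq\{s\in[0,t]:|z(s)|>1/K\}$, and let $|F|$ be its Lebesgue measure.
On $F$, the segment from $x$ to $x+z$ contains an interval of length $1/K$ inside $[-2K,2K]$.
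On at least half of this interval, $|y|\ge1/(4K)$ and hence $|\D'(y)|=\kappa|y|^\kappa/|y|\ge\kappa(4K)^{-\kappa-1}$.
So $\Delta\ge c\triangleq\kappa(4K)^{-\kappa-2}$ on $F$.
Apply \eqref{plus} to $\varphi=|z|-1/K$.
By \eqref{absz} and the Cauchy--Schwarz inequality,
\[
0\le\varphi(t)^+\le\int_F(|u|-c)\dd s\le\|u\|_2\,|F|^{1/2}-c\,|F| .
\]
Thus $|F|\le\sigma^2rt^\gamma/c^2$.
Because $\gamma<1$ and $K=\log t$, it follows that
\begin{equation}\label{F}
K^{2p}\,|F|=o(t).
\end{equation}

\medskip\noindent
\emph{Step 2: a large displacement is dominated by a noiseless path.}
Where $|z|\ge K^2$, homogeneity and oddness give
\[
\Delta=|z|^\kappa\,|\D(1+x/z)-\D(x/z)|\ge\theta|z|^\kappa,\qquad
\theta\triangleq\min_{|y|\le1/K}|\D(1+y)-\D(y)| .
\]
Here $\theta>0$, and $\theta\to1$ as $t\to\infty$.
Extend $u$ by zero beyond $t$, and let $\xi$ be the admissible solution of $\dot\xi(s)=\D(\xi(s))+\theta^{-1}|u(s/\theta)|$, which is an instance of \eqref{ode}.
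Then $I(\xi)=J(u)/\theta$, and $\xi\ge0$ by \eqref{plus} with $\varphi=-\xi$.
The path $\eta(s)\triangleq\xi(\theta s)$ satisfies $\dot\eta=|u|-\theta\eta^\kappa$.

Now take $\varphi=|z|-\eta-K^2$.
Where $\varphi>0$, we have $|z|\ge K^2$ and $|z|\ge\eta$, so \eqref{absz} yields $\dot\varphi\le\theta(\eta^\kappa-|z|^\kappa)\le0$.
Hence $\varphi\le0$.
Using also \eqref{area}, we obtain
\begin{equation}\label{eta}
|z|\le\eta+K^2,\qquad
\int_0^t\eta^p\dd s\le\frac1\theta\Big(\frac{rt^\gamma}{\theta\,\V(1)}\Big)^{1/\gamma}=(a+o(1))\,t,
\end{equation}
where $a\triangleq(r/\V(1))^{1/\gamma}<b-m$.

\medskip\noindent
\emph{Step 3: adding the two areas.}
Choose $\delta>0$ with $(1+\delta)(m+a)<b$.
There is a constant $C_\delta$ such that $(y_1+y_2)^p\le(1+\delta)y_1^p+C_\delta y_2^p$ for all $y_1,y_2\ge0$.
Outside $F$ we have $|x+z|\le|x|+1/K$, and on $F$ we use $|x+z|\le\eta+2K^2$.
By the definition of $G_t$, \eqref{F} and \eqref{eta},
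\begin{align*}
\int_0^t|x+z|^p\dd s
&\le(1+\delta)\int_0^t\big(|x|^p+\eta^p\big)\dd s+C_\delta\big(tK^{-p}+(2K^2)^p|F|\big)\\
&\le\big((1+\delta)(m+a)+o(1)\big)\,t .
\end{align*}
This is less than $bt$ for large $t$, which proves part $i$). \qed

\subsection{Lower Bound for the Area}

Let $r>r_*$.
By Lemma~\ref{scaling}, $\V(a')<r$ for some $a'>b-m$.
We can therefore fix an admissible $\xi$ and a finite $T$ with
\[
I(\xi)<r,\qquad\int_0^T|\xi|^p\dd s>b-m .
\]
We place a rescaled copy of $\xi|_{[0,T]}$ at the end of $[0,t]$.
Put $h\triangleq t^{1/(p+1-\kappa)}$ and $\ell\triangleq Th^{1-\kappa}=Tt/h^p$.
Then $K=o(h)$ and $\ell K^p=o(t)$; in particular, $\ell<t$ for large $t$.
On $[0,t]$, define
\[
\zeta(s)\triangleq\xi_h\big((s-t+\ell)^+\big),\qquad u\triangleq\dot\zeta-\D(\zeta).
\]
This $u$ does not depend on $w$, and $J(u)\le I(\xi_h)=t^\gamma I(\xi)\le rt^\gamma$ by \eqref{scale}.

Let $q(y_1,y_2)\triangleq\D(y_1+y_2)-\D(y_1)-\D(y_2)$.
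Equation \eqref{z} becomes
\[
\dot z-\dot\zeta=\big[\D(x+z)-\D(x+\zeta)\big]+q(x,\zeta).
\]
The bracket has the sign opposite to that of $z-\zeta$.
Applying \eqref{plus} to $\pm(z-\zeta)$, we get
\[
|z(s)-\zeta(s)|\le\int_0^s|q(x,\zeta)|\dd s' .
\]
On $[0,t-\ell]$ we have $\zeta=0$, hence $q(x,\zeta)=0$ and $z=0$.
On $[t-\ell,t]$ we have $q(x,\zeta)=h^\kappa q(x/h,\zeta/h)=o(h^\kappa)$.
Indeed, $|x|/h\le K/h\to0$, the ratio $|\zeta|/h$ is at most $\max_{[0,T]}|\xi|$, and $q$ is continuous with $q(0,\cdot)=0$.
It follows that $\|z-\zeta\|_\infty\le\ell\cdot o(h^\kappa)=o(h)$.
Since also $\|x\|_\infty=o(h)$,
\[
h^{-1}(x+z)(t-\ell+h^{1-\kappa}s)\longrightarrow\xi(s)\qquad\text{uniformly in }s\in[0,T]\text{ and }w\in G_t .
\]
Split the area at time $t-\ell$ and use $h^{p+1-\kappa}=t$. This gives
\begin{align*}
\int_0^t|x+z|^p\dd s
&\ge\int_0^t|x|^p\dd s-\ell K^p+t\Big(\int_0^T|\xi|^p\dd s+o(1)\Big)\\
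&=\Big(m+\int_0^T|\xi|^p\dd s+o(1)\Big)\,t .
\end{align*}
This exceeds $bt$ for large $t$, which proves part $ii$). \qed

\section{Proof of Lemma~\ref{typical}}\label{sec-typical}

Result~\ref{lln} applies to \eqref{sde} with $\rho(x)=\exp\{-4|x|^{1+\kappa}/((1+\kappa)\sigma^2)\}$, and it shows that $\mathcal{A}(t)\to m$ in probability.
So there are $\epsilon_t\to0$ with $\P(|\mathcal{A}(t)-m|>\epsilon_t)\to0$.

It remains to bound the maximum of $|X|$.
For $g(x)=\cosh(2x)$, the function
\[
\tfrac{\sigma^2}4g''(x)+\D(x)g'(x)=\sigma^2\cosh(2x)-2|x|^\kappa\sinh(2|x|)
\]
is bounded above by some $C>0$.
Let $\tau\triangleq\inf\{s:|X(s)|\ge K\}$.
It\^o's formula gives $\E(g(X(t\wedge\tau)))\le1+Ct$.
Since $g(K)\ge t^2/2$, we conclude that $\P(\tau\le t)\le2(1+Ct)/t^2\to0$. \qed

\appendix

\section{Standard Results}

Both inequalities in the first result are known, and neither involves the diffusion.
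Part $i$) is a weak form of Gaussian concentration \cite{Borell75}.
We prove it with F\"ollmer's drift \cite{Follmer}, which is the optimal control in the Bou\'e--Dupuis formula \cite{BoueDupuis}; see \cite{Lehec} for this approach to Gaussian inequalities.
Part $ii$) is the usual Cameron--Martin bound for translates of a symmetric set.

\begin{result}\label{gauss}
Let $G,R\subset\mathbb{C}_0[0,t]$ be Borel sets, and let $\lambda>0$.
\begin{itemize}
\item[$i$)] If $w^u\notin R$ whenever $w\in G$ and $J(u)\le\lambda$, then $\mu(R)\le e^{-\mu(G)\lambda}$.
\item[$ii$)] If $G=-G$, and some $u$ with $J(u)\le\lambda$ satisfies $w^u\in R$ for all $w\in G$, then $\mu(R)\ge\mu(G)e^{-\lambda}$.
\end{itemize}
\end{result}

\begin{proof}
In both parts, $u$ and $v$ are related by $u=2^{-1/2}\sigma v$, so that $J(u)=\frac12\int_0^tv^2\dd s$.

\emph{Proof of i}).
Let $(\mathcal{F}_s)$ be the augmented filtration of $B$, and put $M(s)\triangleq\E(e^{-\lambda\ind(W\notin R)}\mid\mathcal{F}_s)$.
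Then $e^{-\lambda}\le M\le1$ and $M(0)\ge\mu(R)$.
By the martingale representation theorem, $\mathrm{d}M=Mv\dd B$ for a predictable $v$ with $\E\int_0^tv^2\dd s<\infty$.
Let $\Q$ have the bounded density $M(t)/M(0)$ with respect to $\P$.
By Girsanov's theorem, $\tilde B\triangleq B-\int_0^\cdot v\dd s$ is a $\Q$-Brownian motion.
Thus $\tilde W\triangleq2^{-1/2}\sigma\tilde B$ has law $\mu$ under $\Q$, and $W=\tilde W^u$.
It\^o's formula gives
\[
-\lambda\ind(W\notin R)-\log M(0)=\log\frac{M(t)}{M(0)}=\int_0^tv\dd\tilde B+J(u).
\]
The stochastic integral has $\Q$-mean zero, because $\E_\Q\int_0^tv^2\dd s<\infty$.
On $\{\tilde W\in G\}$, either $W\notin R$ or $J(u)>\lambda$.
Hence
\[
-\log\mu(R)\ge-\log M(0)=\E_\Q\big(\lambda\ind(W\notin R)+J(u)\big)\ge\lambda\,\mu(G).
\]

\emph{Proof of ii}).
Now $v$ is deterministic.
Put $Z\triangleq\int_0^tv\dd B$, and let $\Q$ have density $e^{-Z-J(u)}$.
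Under $\Q$, the path $W^u$ has law $\mu$.
Under $\P$, the pairs $(W,Z)$ and $(-W,-Z)$ have the same law.
Therefore
\[
\mu(R)=\Q(W^u\in R)\ge\Q(W\in G)=e^{-J(u)}\,\E\big(\ind(W\in G)\cosh Z\big)\ge e^{-\lambda}\mu(G).\qedhere
\]
\end{proof}

The second result is the ergodic theorem for one-dimensional diffusions; see \cite[Section~V.53]{RW}.

\begin{result}\label{lln}
Let $\mathrm{d}Y=\nu(Y)\dd s+\sigma_0\dd B$, with $\nu$ continuous and $\sigma_0>0$, and put $\rho(x)\triangleq\exp\{2\sigma_0^{-2}\int_0^x\nu(y)\dd y\}$.
Suppose that $\rho$ is integrable on $\R$ and that $1/\rho$ is integrable on neither half-line.
Then the stationary law has density proportional to $\rho$.
For every starting point and every measurable $f$ with $\int|f|\rho\dd x<\infty$,
\[
\lim_{t\to\infty}\frac1t\int_0^tf(Y(s))\dd s=\frac{\int f\rho\dd x}{\int\rho\dd x}\qquad\text{almost surely.}
\]
\end{result}

\end{document}
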